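\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}\def\FF{{\mathbb F}}\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}
\def\WW{{\mathbb W}}\def\OOO{{\mathcal O}}\def\fl{{\mathfrak l}}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\lcm}{lcm}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Spec}{Spec}

\title[Divisor class groups of trinomial varieties and their analogues]
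{Divisor class groups of trinomial varieties and their analogues
of higher complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the divisor class group of every normal trinomial variety,
rational or not, over an algebraically closed field of any
characteristic. We then treat relations with more than three terms.
In particular, we obtain the divisor class group of every normal
hypersurface given by a sum of at least three non-constant monomials
in disjoint sets of variables.
\end{abstract}

\maketitle

\section{Introduction}

We study the divisor class groups of affine complete intersections
defined by linear relations among monomials in disjoint sets of
variables. Scheja and Storch~\cite{SchSt} and Singh and
Spiroff~\cite{SiSp} compute these groups for certain hypersurfaces
$V(z^n-g)$, Storch~\cite{St} treats the Pham--Brieskorn threefolds,
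and Wrobel~\cite[Thm.~1.1]{Wr} treats the rational trinomial varieties
over $\CC$; see~\cite{Ch} for a recent survey.
We remove three restrictions from Wrobel's theorem: rationality, the
characteristic, and the number of terms in the relations.

The ground field $\KK$ is algebraically closed of characteristic
$p\ge0$. Fix integers $1\le k<r$, monomials
$T_i^{l_i}=T_{i1}^{l_{i1}}\cdots T_{in_i}^{l_{in_i}}$ for
$0\le i\le r$ with $n_i,l_{ij}\ge1$, and a $(k+1)\times(r+1)$ matrix
$A$ whose maximal minors are all non-zero.
Let $L\subseteq\KK^{r+1}$ be the row space of $A$ and consider the
subscheme
$$
X\ :=\ \{\,T;\ (T_0^{l_0},\dots,T_r^{l_r})\in L\,\}
\ \subseteq\ \KK^{n_0+\dots+n_r}.
$$
It is cut out by $r-k$ relations with $k+2$ terms each.
For $k=1$ we obtain the \emph{trinomial varieties}. In general, these
are the total coordinate spaces of the general arrangement varieties
of complexity $k$ from~\cite{HaHiWr}, up to free variables, which do
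not affect $\Cl(X)$. Set
$$
\fl_i:=\gcd(l_{i1},\dots,l_{in_i}),\qquad
\ell:=\lcm(\fl_0,\dots,\fl_r),\qquad
Y:=\{\,z;\ (z_0^{\fl_0},\dots,z_r^{\fl_r})\in L\,\},
$$
and grade $\OOO(Y)$ by $\deg z_i=\ell/\fl_i$.
Let $W$ be the set of all $i$ with $p\mid\fl_i$ and put $w:=|W|$.
Thus $w=0$ in characteristic zero.
If $w>0$, let $q$ be the largest power of $p$ dividing all $\fl_i$ with
$i\in W$, and put $n':=\sum_{i\notin W}(n_i-1)$.
By Lemma~\ref{lem:normal}, $X$ is normal if and only if $w\le k$, or
$w=k+1$ and $T_i^{l_i}$ is squarefree for all $i\notin W$.

We begin with the trinomial case. Define
$$
N:=\frac{\fl_0\cdots\fl_r}{\ell},\qquad
c(i):=\frac{\prod_{j\ne i}\fl_j}{\lcm(\fl_j;\,j\ne i)},\qquad
d_i:=\frac{\ell}{\lcm(\fl_j;\,j\ne i)},
$$
$$
\delta:=\frac N\ell\prod_{i=0}^r d_i^{\min(c(i),2)},\qquad
\tilde n:=\sum_{i=0}^r(c(i)-1)(n_i-1).
$$

\begin{theorem}\label{thm:tri}
Let $X$ be a normal trinomial variety.
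\begin{enumerate}
\item Assume $w\le1$, which always holds if $p=0$.
Then $C:=\Proj\OOO(Y)$ is a smooth projective curve whose genus $g$
satisfies $2g-2=(r-1)N-\sum_ic(i)$, and
$$
\Cl(X)\ \cong\ \Jac(C)(\KK)\times\ZZ/\delta\ZZ\times
\prod_{i=0}^r(\ZZ/d_i\ZZ)^{\max(c(i)-2,0)}\times\ZZ^{\tilde n}.
$$
\item Otherwise $W=\{i,j\}$ has two elements, and
$$
\Cl(X)\ \cong\
\bigl(\ZZ/q\ZZ\times\ZZ^{\gcd(\fl_i,\fl_j)/q-1}\bigr)^{n'}.
$$
\end{enumerate}
\end{theorem}

For $\KK=\CC$ and $g=0$ this gives the factoriality criterion
of~\cite{HaHe} and the two formulae of~\cite{Wr}; see
Example~\ref{ex:tri}. For $g>0$, the statement of~\cite{Wr} is that
$\Cl(X)$ is not finitely generated. When $X$ is a complex surface,
Assertion~(i) can also be assembled from Watanabe's description of the
class groups of graded rings~\cite{Wa} and the known topology of
generalized Brieskorn manifolds~\cite{NeRa,Ra}.

Now let $k\ge2$. Let $m$ be the prime-to-$p$ part of $\ell$, and let
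$\Pi\subseteq(\ZZ/m\ZZ)^*$ be the subgroup generated by $p$.
For $p=0$ this means $m=\ell$ and $\Pi=\{1\}$. Put
$$
\mathfrak A:=\Bigl\{\alpha\in(\tfrac1m\ZZ/\ZZ)^{r+1};\
\fl_i\alpha_i=0\text{ for all }i,\ \ \sum_i\alpha_i=0\Bigr\}.
$$
Write $s(\alpha)$ for the number of non-zero entries of $\alpha$ and
$|\alpha|\in\ZZ$ for the sum of their representatives in $(0,1)$.
We call $\alpha\in\mathfrak A$ \emph{admissible} if
$s:=s(\alpha)\ge4$ and, for every $t\in(\ZZ/m\ZZ)^*$,
\begin{itemize}
\item[(a)] $s=4$ or $|t\alpha|\in\{1,s-1\}$, and
\item[(b)] the mean value of $|ht\alpha|$ over $h\in\Pi$ is $s/2$.
\end{itemize}
For $p=0$ this just says that $s=4$ and $|t\alpha|=2$ for all $t$.
We call $A$ \emph{generic} if its entries are algebraically
independent over the prime field. A very general complex matrix is
generic.

\begin{theorem}\label{thm:high}
Let $X$ be normal and $k\ge2$. Then
$\Cl(X)\cong\ZZ^\varrho\times F$ with a torsion group $F$,
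and the following statements hold.
\begin{enumerate}
\item If $k\ge3$, then $\varrho=0$.
\item If $k=2$, then
$$
\varrho\ \ge\ \sum_{\alpha\text{ admissible}}\binom{s(\alpha)-2}{2}.
$$
Equality holds if $A$ is generic, and for every $A$ if $r=3$.
\item If $w<k$, which always holds if $p=0$, then $F=0$.
\item If $w=k$, then a power of $p$ annihilates $F$.
If moreover $r=k+1$ and $i,j$ are the two indices outside $W$, then
$F\cong(\ZZ/q\ZZ)^{\gcd(\fl_i,\fl_j)-1}$.
\item If $w=k+1$, then $\varrho=0$ and $F\cong(\ZZ/q\ZZ)^{n'}$.
\end{enumerate}
\end{theorem}

The two theorems determine $\Cl(X)$ for all normal hypersurfaces
$V(T_0^{l_0}+\dots+T_r^{l_r})$, $r\ge2$. In higher codimension they
leave two things undetermined: the rank for $k=2$ and special $A$, and
the $p$-torsion for $w=k\ge2$. Neither is a function of the exponents
alone; see Examples~\ref{ex:rank} and~\ref{ex:tors}.

For $w=0$ and $X=Y$, Assertion~(i) is a case of the
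Grothendieck--Lefschetz theorem, and Assertion~(ii) for $r=3$ goes back
to the work on Fermat surfaces and their quotients
in~\cite{ShKa,Sh,St}. Our main task is~(ii) for $r>3$, which is a
Noether--Lefschetz theorem for diagonal complete intersections in every
characteristic. Over $\CC$, these varieties and their algebraic cycles
were studied by Terasoma~\cite{Te}, and the irreducibility of monodromy
that we need is known from~\cite{GKZ}. See~\cite{Xu,XiXu} for finer
monodromy results on cyclic covers. In positive characteristic we adapt
Artin's deformation argument for supersingular surfaces~\cite{Ar}.

As applications, we extend Storch's factoriality criterion in
Corollary~\ref{cor:ufd} and treat relations with a constant term in
Corollary~\ref{cor:type1}.

\tableofcontents

\section{Background and reduction to the variety $Y$}

This section collects the basic geometry of $X$ and expresses $\Cl(X)$
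in terms of $\Cl(Y)$. Note that $Y$ is the special case of $X$ in which
all $n_i=1$. We write $x_0,\dots,x_r$ for the coordinate functions on
$L$. Any $k+1$ of them form a basis of $L^*$.

\begin{lemma}\label{lem:normal}
The scheme $X$ is a connected complete intersection, and any two
variables vanish simultaneously only in codimension at least two.
A point of $X$ is singular if and only if at least $k+2$ of the
differentials $dT_i^{l_i}$ vanish there.
Moreover, $X$ is normal if and only if $w\le k$, or $w=k+1$ and
$T_i^{l_i}$ is squarefree for all $i\notin W$.
If $k\ge2$ and $w<k$, then $X$ is regular in codimension two.
\end{lemma}

\begin{proof}
The map $X\to L$ given by $x_i=T_i^{l_i}$ is a base change of a product
of flat surjections. So it is flat and surjective, and $X$ is a
complete intersection. A positive grading that gives all $T_i^{l_i}$
the same degree shows that $X$ is connected. For variables from
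different monomials, the claim on their common zeros follows from
flatness. For two variables from $T_i^{l_i}$, it holds because
$V(T_i^{l_i})\subseteq\KK^{n_i}$ is a direct factor of
$V(X;T_i^{l_i})$.

Write $L=\ker B$ with an $(r-k)\times(r+1)$ matrix $B$.
A non-zero vector in $L$ has at most $k$ vanishing coordinates, so any
$r-k$ columns of $B$ are independent. The Jacobian criterion now gives
the description of the singular points.

For $i\in W$ we have $dT_i^{l_i}=0$. For $i\notin W$, the differential
vanishes only where $T_i^{l_i}$ does, and it vanishes along a divisor
of $X$ exactly if $T_i^{l_i}$ is not squarefree.
Thus for $w\le k$ the singular locus has codimension at least
$\min(k+2-w,k+1)$. For $w=k+1$ it contains a divisor exactly if some
$T_i^{l_i}$ with $i\notin W$ is not squarefree.
For $w\ge k+2$ it is all of $X$. Serre's criterion completes the proof.
\end{proof}

\begin{remark}\label{rem:group}
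For positive integers $a_1,\dots,a_s$, the group
$K(a):=\ZZ^s/\langle a_ie_i-a_je_j\rangle$ has rank one, and its
torsion subgroup has order $a_1\cdots a_s/\lcm(a_1,\dots,a_s)$.
Indeed, the common class of the $a_ie_i$ generates a subgroup of index
$a_1\cdots a_s$ in $K(a)$, and one of index $\lcm(a_1,\dots,a_s)$ in
$K(a)$ modulo torsion.
\end{remark}

From now on $X$ is normal. Then so is $Y$, by Lemma~\ref{lem:normal}.

\begin{lemma}\label{lem:comp}
On $Y$ we have $\dv(z_i)=q_i(E_{i1}+\dots+E_{i\kappa_i})$ with distinct
prime divisors $E_{it}$, where $q_i$ and $\kappa_i$ are as follows.
\begin{enumerate}
\item If $w=k+1$ and $i\notin W$, then $q_i=q$. Otherwise $q_i=1$.
\item If $k=1$, then $\kappa_i=c(i)/q_i$. If $k\ge2$, then
$\kappa_i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y_i:=V(Y;z_i)$. Let $k=1$. After scaling the variables, $Y_i$ is
defined by equating all $z_j^{\fl_j}$ with $j\ne i$. Hence
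$Y_i\setminus\{0\}$ is the spectrum of the group algebra of
$K(\fl_j;\,j\ne i)$. By Remark~\ref{rem:group}, the multiplicity of each
component is the $p$-part of $c(i)$, and the number of components is
the prime-to-$p$ part. As $w\le2$, the $p$-part of $c(i)$ is the number
given in~(i).

Let $k\ge2$. Then $Y_i$ is of the same form as $Y$, with parameters
$(k-1,r-1)$. Replacing the exponents by their prime-to-$p$ parts gives
a homeomorphic scheme, which is normal and connected. So $Y_i$ is
irreducible. It is generically smooth if $|W\setminus\{i\}|\le k$.
In the remaining case, $Y=\KK^W$ and
$z_i=(\sum_{j\in W}\theta_jz_j^{\fl_j/q})^q$ with $\theta_j\ne0$.
The sum is squarefree, because one of its partial derivatives is a
non-zero monomial.
\end{proof}

The next statement uses the standard description of class groups by
torus invariant divisors; compare~\cite{AlPe}.

\begin{proposition}\label{prop:red}
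We have
$$
\Cl(X)\ \cong\ \Cl(Y)\times
\prod_{i=0}^r\bigl(\ZZ/q_i\ZZ\times\ZZ^{\kappa_i-1}\bigr)^{n_i-1}.
$$
\end{proposition}

\begin{proof}
The vector $u_i:=l_i/\fl_i$ is primitive, so we can write
$\ZZ^{n_i}=\ZZ u_i\oplus M_i$. Put $M:=\bigoplus M_i$, and let
$\varphi\colon X\to Y$ be the flat map given by $z_i=T_i^{u_i}$.
Denote by $X^\circ$, $Y^\circ$ and $Y_i^\circ$ the open subsets of $X$,
$Y$ and $Y_i\subseteq\KK^r$ where no coordinate vanishes. Then $\varphi$
identifies $X^\circ$ with $Y^\circ\times\Spec\KK[M]$.

In the same way, the dense open subscheme of $V(X;T_{ij})$ where no
other variable vanishes is the product of $Y_i^\circ$ with a torus.
Therefore $\dv(T_{ij})=q_i\sum_tD_{ij,t}$ with prime divisors
$D_{ij,t}$ dominating $E_{it}$. Comparing the orders of $z_i$ gives
$\varphi^*E_{it}=\sum_ju_{ij}D_{ij,t}$.

The generic fibre of $\varphi$ is the spectrum of the factorial ring
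$\KK(Y)[M]$, whose unit group is $\KK(Y)^*\times M$. So $\Cl(X)$ is the
group of divisors not dominating $Y$, modulo the divisors of these
units. This group of divisors is
$$
\Div(Y^\circ)\oplus\bigoplus_i\ZZ^{n_i}\otimes\ZZ^{\kappa_i}
\ =\ \varphi^*\Div(Y)\oplus\bigoplus_iM_i\otimes\ZZ^{\kappa_i}.
$$
The units from $\KK(Y)^*$ give the principal divisors in the first
summand on the right. Those from $M_i$ give
$M_i\otimes(q_i,\dots,q_i)$. The assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:tri}}\label{sec:tri}

We first split off the Jacobian from $\Cl(Y)$ and then compute the
finite quotient one prime at a time. Up to the final proof, we assume
$k=1$ and $w\le1$.

The curve $C$ is smooth, because $Y$ is normal. The degrees
$\ell/\fl_i$ are coprime, and $d_i$ is the greatest common divisor of
the $\ell/\fl_j$ with $j\ne i$. Thus the $d_i$ are pairwise coprime.
Choose a Laurent monomial $\tau=\prod z_i^{b_i}$ of degree one. Then
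\begin{equation}\label{eq:num}
\gcd(b_i,d_i)=1,\qquad \frac{c(i)}{d_i}=\frac N{\fl_i},\qquad
\sum_i\frac{b_ic(i)}{d_i}=\frac N\ell.
\end{equation}

\begin{lemma}\label{lem:jac}
The genus of $C$ satisfies $2g-2=(r-1)N-\sum c(i)$. Moreover,
$\Cl(Y)\cong\Jac(C)(\KK)\times\Psi$, where $\Psi$ has generators $h$
and $e_{it}$, the latter being the images of the $E_{it}$, and defining
relations
$$
d_ie_{it}=h,\qquad \sum_{i=0}^rb_i\sum_{t=1}^{c(i)}e_{it}=0.
$$
\end{lemma}

\begin{proof}
The homogeneous prime divisors $E_P$ of $Y$ correspond to the points
$P\in C$. Let $d_P$ be the greatest common divisor of the degrees of
the variables not vanishing on $E_P$. So $d_P=d_i$ if $E_P=E_{it}$, and
$d_P=1$ for all other $P$.

The pairs $(\deg f,\ord_{E_P}f)$ of non-zero homogeneous rational
functions $f$ form a subgroup of $\ZZ^2$ that projects onto both
factors. Such a subgroup meets the two axes in subgroups of the same
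index, and on the first axis this index is $d_P$. Hence
$$
\ord_{E_P}f=d_P\ord_Pf\qquad\text{for }f\in\KK(C)^*.
$$

Consequently, the map $C\to\PP(L)\cong\PP^1$ has $c(i)$ points over
$x_i=0$, each with ramification index $\fl_i/d_i$. Its degree is $N$,
which is not divisible by $p$. The field $\KK(C)$ is generated by the
Laurent monomials of degree zero. By Remark~\ref{rem:group}, their
$N$-th powers are Laurent monomials in the $x_i/x_j$. So the map is tame
and has no further ramification, and the Hurwitz formula gives the
genus.

The group $\Cl(Y)$ is the quotient of $\bigoplus_P\ZZ E_P$ by the
divisors of the homogeneous rational functions, that is, by
$\dv(\KK(C)^*)+\ZZ\dv(\tau)$. Embed $\Div(C)$ by $P\mapsto d_PE_P$, and
extend the degree by $\deg E_P:=1/d_P$. By~\eqref{eq:num},
$\dv(\tau)$ has degree $N/\ell\ne0$. Thus $\Pic^0(C)$ injects into
$\Cl(Y)$, and being divisible, it is a direct summand. In the quotient,
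all $d_PE_P$ are identified with one element $h$. This yields the
presentation of $\Psi$.
\end{proof}

\begin{lemma}\label{lem:fin}
The number $\delta$ is an integer, and
$\Psi\cong\ZZ/\delta\ZZ\times\prod_i(\ZZ/d_i\ZZ)^{\max(c(i)-2,0)}$.
\end{lemma}

\begin{proof}
Localize at a prime $\pi$, and choose $i$ such that $\pi\nmid d_j$ for
all $j\ne i$. Eliminate $h=d_ie_{i1}$ and $e_{jt}=h/d_j$ for $j\ne i$.
By~\eqref{eq:num}, we are left with generators $e:=e_{i1}$ and
$f_t:=e_{it}-e$ for $2\le t\le c(i)$, and relations
$$
d_if_t=0,\qquad b_i(f_2+\dots+f_{c(i)})+\frac{d_iN}{\ell}\,e=0.
$$
Here $d_iN/\ell\in\ZZ_{(\pi)}$. If $c(i)=1$ or $\pi\nmid d_i$, the
group is $\ZZ_{(\pi)}/(d_iN/\ell)$. Otherwise $b_i$ is a unit, and
eliminating $f_2$ gives
$$
\ZZ_{(\pi)}/(d_i^2N/\ell)\times(\ZZ_{(\pi)}/d_i)^{c(i)-2}.
$$
In each case $\delta\in\ZZ_{(\pi)}$, and we have obtained the
$\pi$-part of the asserted group.
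\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Assertion~(i) follows from Lemma~\ref{lem:comp},
Proposition~\ref{prop:red} and Lemmas~\ref{lem:jac} and~\ref{lem:fin}.
In Case~(ii), all $\fl_a$ with $a\notin W$ equal one. So $Y=\KK^2$,
$c(i)=c(j)=1$ and $c(a)=\gcd(\fl_i,\fl_j)$ for $a\notin W$.
Now apply Lemma~\ref{lem:comp} and Proposition~\ref{prop:red}.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}

We first treat the torsion and express the rank through the Picard
group of a smooth projective variety. For $k=2$, we then decide which
characters occur in this Picard group when $A$ is generic.
Up to the final proof, we assume $k\ge2$ and $w\le k$.

\begin{construction}\label{constr:S}
Consider the complete intersection
$$
S_A:=\{\,y\in\PP^r;\ (y_0^m,\dots,y_r^m)\in L\,\}.
$$
It is smooth of dimension $k$ by Lemma~\ref{lem:normal}.
The group $G:=\mu_m^{r+1}$ acts on it with quotient $\PP(L)$. Let
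$\fl_i'$ be the prime-to-$p$ part of $\fl_i$, and define $Y'$ like $Y$
with the exponents $\fl_i'$. Then $Y'$ is the quotient of the affine
cone over $S_A$ by $G':=\prod\mu_{m/\fl_i'}$.
Via $\zeta\mapsto\prod\zeta_i^{m\alpha_i}$, the elements of
$\mathfrak A$ are exactly the characters of $G$ that are trivial on
$G'$ and on the diagonal. Let $\nu_\alpha(A)$ be the multiplicity of
$\alpha$ in $\Pic(S_A)\otimes\overline\QQ$. This representation is
defined over $\QQ$, so $\nu_{t\alpha}(A)=\nu_\alpha(A)$ for all
$t\in(\ZZ/m\ZZ)^*$.
\end{construction}

\begin{lemma}\label{lem:struct}
We have $\Cl(Y)\cong\ZZ^\varrho\times F$ with
$\varrho=\sum_{0\ne\alpha\in\mathfrak A}\nu_\alpha(A)$.
Here $F=0$ if $w<k$, and a power of $p$ annihilates $F$ if $w=k$.
If $k\ge3$, then $\varrho=0$.
\end{lemma}

\begin{proof}
The punctured spectrum of a complete intersection local ring of
dimension at least three has torsion free Picard
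group~\cite[Thm.~1.1.3]{CeSc}; over a field this is due to Robbiano and
Gabber. Let $w<k$, and let $D$ be a divisor on $Y$ whose class is
torsion. A generic point of the non-Cartier locus of $D$ would have
codimension at least three by Lemma~\ref{lem:normal}, contradicting the
cited result. So $D$ is Cartier. A positively graded normal domain has
trivial Picard group~\cite[\S10]{Fo}, so $D$ is principal.
Thus $\Cl(Y)$ is torsion free.

In particular, $\Cl(Y')$ is always torsion free. Hence it injects into
the class group $\Pic(S_A)/\ZZ\OOO(1)$ of the cone, and rationally its
image is the $G'$-invariant part. The group $\Pic(S_A)$ is finitely
generated, since $H^1(S_A,\OOO)=0$, and its $G$-invariant part has rank
one. Therefore $\Cl(Y')\cong\ZZ^\varrho$. For $k\ge3$, we have
$\Pic(S_A)=\ZZ\OOO(1)$ by the Grothendieck--Lefschetz theorem.

Finally, the natural map $Y\to Y'$ is finite and purely inseparable.
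Both composites of push-forward and pull-back of divisors are
multiplication by its degree. So the kernel $F$ of the push-forward
$\Cl(Y)\to\Cl(Y')$ is annihilated by this degree, and the image is free
of rank $\varrho$.
\end{proof}

\begin{lemma}\label{lem:hyp}
Let $w=k$ and $r=k+1$. Let $a,b$ be the two numbers $\fl_i$ prime to
$p$ and put $d:=\gcd(a,b)$. Then $F\cong(\ZZ/q\ZZ)^{d-1}$.
\end{lemma}

\begin{proof}
After scaling, $Y=V(x^a+y^b+u^q)$ with
$u=\sum_{i\in W}z_i^{\fl_i/q}$. Write $x^a+y^b=v_1\cdots v_d$ and
$u=u_1\cdots u_f$ as products of distinct primes.
Put $K_0:=\KK(u)$ and $K:=\KK(z_i;\,i\in W)$. The polynomial $u$ has at
least two terms, and one of its exponents is prime to $p$. By
Eisenstein's criterion, its generic fibre is geometrically integral. So
$K_0$ is algebraically closed in $K$. The same criterion shows that
$x^a+y^b=\theta$ is geometrically integral for $\theta\ne0$.

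First regard $u$ as a variable, and consider the surface
$Y_0=V(x^a+y^b+u^q)\subseteq\KK^3$. By Section~\ref{sec:tri}, it has
$g=0$, and $\Cl(Y_0)$ has order $q^{d-1}$ and is generated by the
components of $V(xyu)$. As $x$ and $y$ are prime on $Y_0$, the divisors
$E_t=V(u,v_t)$ suffice. The relations $\dv(u)=\sum E_t$ and
$\dv(v_t)=qE_t$ already define a group of order $q^{d-1}$, so they
generate all relations. Since the other fibres of $u\colon Y_0\to\KK$
are integral, the generic fibre $\Gamma$ has $\Pic(\Gamma)=0$, and
$\OOO(\Gamma)^*$ is generated by $K_0^*$ and the $v_t$.

The curve $\Gamma$ has a smooth completion $\bar\Gamma$ over $K_0$ with
$d$ points at infinity, all rational. They correspond to the values of
$x^{a/d}/y^{b/d}$ there, the $d$-th roots of $-1$. These points generate
$\Pic(\bar\Gamma)$. Multiplication by a non-zero integer is a finite map
on the Jacobian, and $K_0$ is algebraically closed in $K$. So the
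injection $\Pic(\bar\Gamma)\to\Pic(\bar\Gamma_K)$ has torsion free
cokernel. This cokernel is $\Pic(\Gamma_K)$. Injectivity also shows that
$K^*$ and the $v_t$ generate $\OOO(\Gamma_K)^*$.

Now $\Gamma_K$ is the generic fibre of the flat map $Y\to\KK^W$.
Hence $F$ is the torsion of the kernel of $\Cl(Y)\to\Pic(\Gamma_K)$.
The fibres outside $V(u)$ are geometrically integral. So this kernel is
generated by the divisors $D_{jt}=V(u_j,v_t)$, with defining relations
$\dv(u_j)=\sum_tD_{jt}$ and $\dv(v_t)=q\sum_jD_{jt}$. It is thus
isomorphic to $(\ZZ^f/\ZZ(q,\dots,q))\otimes\ZZ^{d-1}$, whose torsion
is $(\ZZ/q\ZZ)^{d-1}$.
\end{proof}

It remains to compute $\nu_\alpha(A)$ for $k=2$. Fix a prime
$\lambda\ne p$ and put $R_0:=\ZZ[\zeta_m,1/m\lambda]$. Let $\mathcal A$
be the $R_0$-scheme of $3\times(r+1)$ matrices with invertible maximal
minors. It is open in an affine space of relative dimension
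$D:=3(r+1)$. The surfaces $S_A$ form a smooth projective family
$f\colon\mathcal S\to\mathcal A$, and $\Pic(S_A)=\NS(S_A)$ for every
geometric fibre. For $0\ne\alpha\in\mathfrak A$, let
$\mathcal H_\alpha$ be the $\alpha$-eigensheaf of
$R^2f_*\overline\QQ_\lambda$. We write $s=s(\alpha)$.

\begin{lemma}\label{lem:hodge}
The sheaf $\mathcal H_\alpha$ has rank $\binom{s-2}2$. On every fibre,
the $\alpha$-eigenspace has the Hodge numbers
$$
h^{0,2}=\binom{|\alpha|-1}2,\qquad
h^{1,1}=(|\alpha|-1)(s-|\alpha|-1),\qquad
h^{2,0}=\binom{s-|\alpha|-1}2.
$$
\end{lemma}

\begin{proof}
The Hodge cohomology of a family of smooth complete intersections is
locally free and commutes with base change~\cite[Exp.~XI]{SGA7}. So we
may work over $\CC$. Let $\pi\colon S_A\to\PP(L)$ be the quotient map.
The $\alpha$-part of $\pi_*\CC$ is the extension by zero of a local
system of rank one on the complement of $s$ lines in general position.
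Its Euler characteristic is $3-2s+\binom s2=\binom{s-2}2$, and $\alpha$
occurs only in $H^2(S_A)$. The $\alpha$-part of $\pi_*\OOO$ is
$\OOO(-|\alpha|)$, which gives $h^{0,2}$. Complex conjugation and
$|{-\alpha}|=s-|\alpha|$ give $h^{2,0}$, and $h^{1,1}$ is the rest.
\end{proof}

The following proof uses the second moment criterion for
irreducibility; compare~\cite[Ch.~7]{Ka2}.

\begin{lemma}\label{lem:irr}
If $s\ge4$, then $\mathcal H_\alpha$ is irreducible on every geometric
fibre of $\mathcal A\to\Spec R_0$.
\end{lemma}

\begin{proof}
On each geometric fibre, $\mathcal H_\alpha$ is semisimple
by~\cite[4.2.6]{De1} and~\cite[3.4.1]{De2}. By Poincar\'e duality, it
suffices to show that $H^{2D}_c$ of the fibre with coefficients in
$\mathcal E:=\mathcal H_\alpha\otimes\mathcal H_\alpha^\vee$ has
dimension at most one. These groups are the stalks of a constructible
sheaf on $\Spec R_0$. So we need only consider closed points.

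Let $\FF_Q$ be a finite extension of a residue field. The trace of
Frobenius on $\mathcal H_\alpha$ at
$A=(a_0,\dots,a_r)\in\mathcal A(\FF_Q)$ is
$$
\tau(A)=\sum_{\xi\in\PP^2(\FF_Q)}\ \prod_{\alpha_i\ne0}
\chi_i(\langle a_i,\xi\rangle),
$$
where the $\chi_i$ are non-trivial multiplicative characters with
trivial product, and $\chi_i(0)=0$. The expression makes sense for all
matrices. For distinct points $\xi,\xi'$ we have
$\sum_{a\in\FF_Q^3}\chi_i(\langle a,\xi\rangle)
\overline{\chi_i}(\langle a,\xi'\rangle)=0$.
Summing over all matrices therefore gives
$$
\sum_{A\in\mathcal A(\FF_Q)}|\tau(A)|^2\ \le\ (Q^2+Q+1)\,Q^D.
$$
As $\mathcal H_\alpha$ is pure of weight two, the trace function of
$\mathcal E$ is $|\tau|^2/Q^2$. By the trace formula
and~\cite[3.3.1]{De2}, its sum is the trace of Frobenius on $H^{2D}_c$
up to $O(Q^{D-1/2})$. The eigenvalues on $H^{2D}_c$ have absolute value
$Q^D$. Along a suitable sequence of extensions, their quotients by
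$Q^D$ all tend to one. So there is at most one of them, counted with
multiplicity.
\end{proof}

Let $\FF$ be the algebraic closure of $\FF_p$, and write $\WW$ for Witt
vectors. Let $\varepsilon\in\ZZ[1/m][G]$ be the idempotent belonging to
the set of characters $t\alpha$ with $t\in(\ZZ/m\ZZ)^*$.

\begin{lemma}\label{lem:slope}
Let $p>0$ and $s\ge4$, and assume that $\alpha$ satisfies
Condition~{\rm(a)} for all $t$. Let $A$ be a geometric point of
$\mathcal A_\FF$ and $M:=H^2_{\rm cris}(S_A/\WW)$. Then, for each $t$,
the $F$-crystal $\sum_{h\in\Pi}M_{ht\alpha}$ has a single slope.
This slope is one if and only if Condition~{\rm(b)} holds for $t$.
\end{lemma}

\begin{proof}
By~(a) and Lemma~\ref{lem:hodge}, the eigenspace of each conjugate
$\beta$ of $\alpha$ has a single Hodge type
$(\sigma_\beta,2-\sigma_\beta)$, where
$$
\sigma_\beta=\frac{2(s-1-|\beta|)}{s-2}.
$$
A smooth complete intersection has torsion free crystalline cohomology,
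and its Hodge spectral sequence degenerates. So Mazur's
theorem~\cite[Thm.~8.26]{BeOg} applies to the crystalline Frobenius
$\phi$: the image of $\phi^{-1}(p^jM)$ in $M/pM$ is the $j$-th step of
the Hodge filtration. Since $\phi$ is semilinear and commutes with $G$,
it maps $M_\beta$ to $M_{p\beta}$. By Mazur's theorem and Nakayama's
lemma, this map is $p^{\sigma_\beta}$ times a bijection. Hence the
slope is the mean of the $\sigma_{ht\alpha}$ over $h\in\Pi$.
It equals one exactly if~(b) holds.
\end{proof}

\begin{proposition}\label{prop:nec}
If $A$ is generic and $\nu_\alpha(A)>0$, then $\alpha$ is admissible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hodge}, we have $s\ge4$. The geometric monodromy
group preserves $\NS(S_A)$ and acts on it through a finite group. By
Lemma~\ref{lem:irr}, the stalk of each $\mathcal H_{t\alpha}$ at $A$
thus lies in the span of the divisor classes, and
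$\mathcal H_{t\alpha}$ has finite geometric monodromy. If $p=0$, it is
of type $(1,1)$, and Lemma~\ref{lem:hodge} gives $s=4$ and
$|t\alpha|=2$.

Let $p>0$. We claim that $\mathcal H_{t\alpha}$ has finite monodromy on
$\mathcal A_\CC$ as well. The complement $\Delta$ of $\mathcal A$ in
$\PP^D$ is a union of a hyperplane and determinantal cubics, and it is
reduced in every characteristic. Choose a line over $\FF$ meeting
$\Delta$ in $\deg\Delta$ distinct points, and lift it to $\WW(\FF)$.
The lift meets $\Delta$ in a finite \'etale scheme. By Abhyankar's
lemma and the specialization theorem for tame fundamental groups, a
lisse sheaf on the complement has the same geometric monodromy group on
both fibres~\cite[\S8.17]{Ka1}. Now embed $\WW(\FF)$ into $\CC$.
For a line transversal to $\Delta$, the fundamental group of the
punctured line surjects onto $\pi_1(\mathcal A_\CC)$ by Zariski's
theorem~\cite[Thm.~3.22]{Vo}. This proves the claim.

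Over $\CC$, the cup product defines an invariant Hermitian form on the
$t\alpha$-eigenspace. It is positive on the types $(2,0)$ and $(0,2)$,
and negative on the type $(1,1)$. On an irreducible representation of a
finite group, every non-zero invariant Hermitian form is definite.
So $h^{1,1}=0$ or $h^{2,0}=h^{0,2}=0$. By Lemma~\ref{lem:hodge}, this
implies~(a).

Finally, $\NS(S_A)\otimes\WW[1/p]$ injects into crystalline cohomology,
because the intersection form is non-degenerate. Its image has slope
one and contains every character $t\alpha$. Thus
Lemma~\ref{lem:slope} gives~(b).
\end{proof}

\begin{proposition}\label{prop:suf}
If $\alpha$ is admissible, then $\nu_\alpha(A)=\binom{s-2}2$ for
every $A$.
\end{proposition}

\begin{proof}
For $p=0$, the rational Hodge structure $\varepsilon H^2(S_A)$ has type
$(1,1)$, and the Lefschetz $(1,1)$-theorem applies. Let $p>0$. By
Lemma~\ref{lem:slope}, $\varepsilon H^2_{\rm cris}$ has slope one on
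every geometric fibre. We first construct the divisor classes on one
fibre and then deform them.

\smallskip\noindent
\emph{Step 1: a special fibre.}
Choose distinct $\beta_0,\dots,\beta_r\in\FF$, and let
$L_j\subseteq\FF^{r+1}$ consist of the values at these points of the
polynomials of degree at most $j$. As in Construction~\ref{constr:S},
$L_1$ defines a smooth curve $C_0$, and $L_2$ defines a surface
$S_0=S_{A_0}$. Every quadratic polynomial splits, so coordinatewise
multiplication is a surjective morphism $C_0\times C_0\to S_0$;
compare~\cite{Te}. Tate's theorem for products of
curves~\cite[Thm.~4]{Ta} therefore carries over to $S_0$. That is, over
a field of definition $\FF_Q$, the divisor classes span the generalized
eigenspaces of Frobenius on $H^2$ for all eigenvalues $\eta$ such that
$\eta/Q$ is a root of unity.

The characteristic polynomial of Frobenius on $\varepsilon H^2(S_0)$
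has rational coefficients and is the same in $\lambda$-adic and
crystalline cohomology~\cite{KaMe}. For each of its roots $\eta$, the
number $\eta/Q$ has absolute value one at every place. Above $p$ this
is the statement on slopes, and elsewhere it follows from the Weil
conjectures. So $\eta/Q$ is a root of unity, and divisor classes span
$\varepsilon H^2(S_0)$.

\smallskip\noindent
\emph{Step 2: the formal Brauer group.}
Let $(R,\mathfrak m)$ be the completed local ring of $\mathcal A_\FF$
at $A_0$, and let $\Omega$ be an algebraic closure of its field of
fractions. For nilpotent $R$-algebras $I$ put
$$
\Phi(I):=H^2(\mathcal S_R,\,1+\OOO\otimes_RI).
$$
The fibres are surfaces with $H^1(\OOO)=0$. Hence $\Phi$ is a smooth
formal group over $R$, compatible with base change, and the Cartier
module of $\Phi_\Omega$ is $H^2(\mathcal S_\Omega,\WW\OOO)$;
see~\cite[Ch.~II]{ArMa}. As $m$ is invertible on $\Phi$, we obtain a
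direct summand $\varepsilon\Phi$, which is again a smooth formal group.

After inverting $p$, the Cartier module of $\varepsilon\Phi_\Omega$
becomes the part of $\varepsilon H^2_{\rm cris}$ of slope less than
one~\cite[II.3.5]{Il}, which is zero. So this module is $p$-power
torsion. It is finitely generated over the Cartier ring, and thus some
$p^e$ annihilates it. Consequently $p^e$ annihilates
$\varepsilon\Phi_\Omega$. Multiplication by $p^e$ on $\varepsilon\Phi$
is given by power series over $R\subseteq\Omega$, so $p^e$ annihilates
$\varepsilon\Phi$.

\smallskip\noindent
\emph{Step 3: deformation.}
The obstruction to extending a line bundle from $S_0$ to
$\mathcal S_{R/\mathfrak m^n}$ is a $G$-equivariant homomorphism
$\Pic(S_0)\to\Phi(\mathfrak m/\mathfrak m^n)$. If $\varepsilon$ fixes
the class of $\mathcal L$ in $\Pic(S_0)[1/m]$, then Step~2 shows that
$\mathcal L^{p^e}$ extends for every $n$. The extensions are unique, as
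$H^1(S_0,\OOO)=0$. By Grothendieck's existence theorem,
$\mathcal L^{p^e}$ extends to $\mathcal S_R$. With Step~1, we conclude
that divisor classes span $\varepsilon H^2(\mathcal S_\Omega)$.

N\'eron--Severi groups do not change under extensions of algebraically
closed fields, so this proves the assertion for generic $A$.
It follows for every $A$ by specialization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
If $w=k+1$, then $Y=\KK^{k+1}$, and Lemma~\ref{lem:comp} and
Proposition~\ref{prop:red} give~(v). This implies~(i) and~(ii) in this
case, since for $k=2$ at most three of the $\fl_i$ exceed one, and no
$\alpha$ is admissible.

If $w\le k$, the same two statements give $\Cl(X)\cong\Cl(Y)$.
Then Lemmas~\ref{lem:struct} and~\ref{lem:hyp} yield~(i), (iii)
and~(iv). The inequality in~(ii) follows from
Proposition~\ref{prop:suf}, and equality for generic $A$ from
Proposition~\ref{prop:nec}. For $r=3$, scaling the coordinates
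identifies every $S_A$ equivariantly with the Fermat surface. Hence
$\nu_\alpha(A)$ does not depend on $A$, even after extending $\KK$, and
equality always holds.
\end{proof}

\section{Applications}

We first compare Theorem~\ref{thm:tri} with the known formulae and
discuss factoriality. We then allow a constant term in the relations.
Finally, we show that the invariants not determined by
Theorem~\ref{thm:high} can depend on $A$.

\begin{example}\label{ex:tri}
Let $p=0$ and $k=1$. Suppose that $c:=\gcd(\fl_0,\fl_1)>1$ and that all
other pairs $\fl_i,\fl_j$ are coprime. Then $\delta=\fl_2\cdots\fl_r$,
and the finite factor of $\Cl(X)$ is
$\prod_{i\ge2}(\ZZ/\fl_i\ZZ)^{c-1}$.
Suppose instead that any two of $\fl_0,\fl_1,\fl_2$ have greatest common
divisor two and that all other pairs are coprime. Then
$\delta=\fl_0\cdots\fl_r/4$, and the finite factor is
$\ZZ/(\fl_0\fl_1\fl_2/4)\ZZ\times\prod_{i\ge3}(\ZZ/\fl_i\ZZ)^3$.
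These are the formulae of~\cite{Wr}. A non-rational example is
$$
\Cl\bigl(V(T_{01}^3T_{02}^6+T_{11}^3+T_{21}^9)\bigr)\ \cong\
E(\KK)\times\ZZ/9\ZZ\times\ZZ/3\ZZ\times\ZZ^2,
$$
where $E$ is the Fermat cubic.
\end{example}

For $p=0$ and $k\ge3$, Theorem~\ref{thm:high} says that $X$ is always
factorial. For $k=2$ we obtain the following criterion, which is due to
Storch~\cite{St} in the case of Pham--Brieskorn threefolds.

\begin{corollary}\label{cor:ufd}
Let $p=0$ and $k=2$, and assume that $A$ is generic or $r=3$. Then $X$
fails to be factorial if and only if, after renumbering the monomials,
one of the following holds:
\begin{enumerate}
\item $\gcd(\fl_0,\fl_1)>1$ and $\gcd(\fl_2,\fl_3)>1$,
\item $2\mid\fl_0$, $3\mid\fl_1$, $5\mid\fl_2$ and $30\mid\fl_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Case~(i), let $a,b$ be the two greatest common divisors. Then
$(\frac1a,-\frac1a,\frac1b,-\frac1b,0,\dots,0)$ is admissible. In
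Case~(ii), $(\frac12,\frac13,\frac15,\frac{29}{30},0,\dots,0)$ is
admissible, since in every conjugate the sum of the first three entries
lies strictly between one and two.

Conversely, let $\alpha$ be admissible and assume that~(i) fails for
every numbering. Join two of the four non-zero entries of $\alpha$ by
an edge if their orders are not coprime. This graph has no two disjoint
edges, and it has no isolated vertex because $\sum\alpha_i=0$. So it is
a star. Its leaves have pairwise coprime orders $a_1,a_2,a_3$, and its
centre has order $a_1a_2a_3$. For a suitable $t$, the leaves of
$t\alpha$ are the $1/a_j$. Then $|t\alpha|=2$ forces $\sum1/a_j>1$,
which means $\{a_1,a_2,a_3\}=\{2,3,5\}$.
\end{proof}

\begin{remark}
For $s\ge5$, Condition~(a) is the criterion for an irreducible
Lauricella function $F_D$ to be algebraic. By the classification of
these functions~\cite{CoWo,Bo}, it holds only if the non-zero entries
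of $\alpha$ are, up to order,
$$
\pm\tfrac16(1,1,1,1,2)\qquad\text{or}\qquad\pm\tfrac16(1,1,1,1,1,1).
$$
These characters satisfy~(b) exactly if $p\equiv5\pmod 6$. In that case
each of them contributes three or six to $\varrho$, respectively. In all
other characteristics, the generic rank is the sum of the ranks for the
four-term hypersurfaces formed from $T_0^{l_0},\dots,T_r^{l_r}$.
\end{remark}

For $k=1$, the next statement concerns the varieties of Type~1, which
are treated in~\cite{Wr} in the rational case.

\begin{corollary}\label{cor:type1}
Let $p=0$ and $X_1:=\{T;\ (1,T_1^{l_1},\dots,T_r^{l_r})\in L\}$.
Define $X$ by adding the monomial $T_{01}^\ell$, where
$\ell=\lcm(\fl_1,\dots,\fl_r)$.
\begin{enumerate}
\item If $k\ge2$, then $\Cl(X_1)\cong\Cl(X)$.
\item If $k=1$, then
$\Cl(X_1)\cong(\Jac(C)(\KK)/\Lambda)\times\ZZ^{\tilde n}$, where
$\Lambda$ is generated by the differences of the points of $C$ with
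$z_0=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
As in~\cite{Wr}, scaling the variables by suitable powers of $T_{01}$
gives $X\setminus V(T_{01})\cong X_1\times\KK^*$. So $\Cl(X_1)$ is the
quotient of $\Cl(X)$ by the classes of the components of $V(T_{01})$.
For $k\ge2$, the only component is principal. For $k=1$, the components
are the $\varphi^*E_{0t}$, and Proposition~\ref{prop:red} gives
$\Cl(X_1)\cong\Cl(Y\setminus V(z_0))\times\ZZ^{\tilde n}$.
Since $z_0$ has degree one, $Y\setminus V(z_0)$ is the product of
$\KK^*$ and $C\setminus V(z_0)$. The assertion follows.
\end{proof}

\begin{example}\label{ex:rank}
Let $\KK=\CC$, $k=2$, $r=5$ and $T_i^{l_i}=T_{i1}^2$. For generic $A$
we obtain $\Cl(X)\cong\ZZ^{15}$. If $A$ has the columns
$(1,\beta_i,\beta_i^2)$, then $S_A$ is the resolved Kummer surface of a
Jacobian~\cite[Ch.~6]{GrHa}. Its Picard number is at least $17$, so
$\Cl(X)$ has rank at least $16$.
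\end{example}

\begin{example}\label{ex:tors}
Let $p=3$, choose distinct $\theta_0,\theta_1\in\KK\setminus\{0,1\}$,
and define $X=Y$ by
$$
z_3^2=z_2^2+z_0^6+z_1^6,\qquad
z_4^2=z_2^2+\theta_0z_0^6+\theta_1z_1^6.
$$
Here $w=k=2$. We claim that $\Cl(X)[3]$ has order $81$ if
$-1\in\{\theta_0,\theta_1\}$, and order $27$ otherwise.

All units on the smooth locus are constant. So $\Cl(X)[3]$ is the group
of closed one-forms on the smooth locus that are fixed by the Cartier
operator $\mathcal C$. Such forms have degree zero, as $\mathcal C$
divides degrees by three. With $t:=z_2^2$, the one-forms have the basis
$dz_0$, $dz_1$ and $\omega:=dt/(z_2z_3z_4)$, of degrees $1$, $1$ and
$-3$. Hence the closed forms of degree zero are
$$
(a_2z_2+a_3z_3+a_4z_4+h^3)\,\omega,
$$
where $a_j\in\KK$ and $h$ is a linear form in $z_0,z_1$.
The forms $z_j\omega$ are fixed by $\mathcal C$; for instance,
$z_2\omega=2\,d\log(z_3+z_4)$. The coefficient of $t^2$ in
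$(z_2z_3z_4)^2$ is $\gamma:=(1+\theta_0)z_0^6+(1+\theta_1)z_1^6$, so
$\mathcal C(h^3\omega)=h\gamma^{1/3}\omega$. Thus the fixed forms are
those with all $a_j\in\FF_3$ and with $h=0$ or $h^6=\gamma$. The last
equation has two solutions if $-1\in\{\theta_0,\theta_1\}$, and none
otherwise.
\end{example}

\begin{thebibliography}{99}

\bibitem{AlPe} K.~Altmann, L.~Petersen,
\emph{Cox rings of rational complexity-one $T$-varieties},
J. Pure Appl. Algebra 216 (2012).

\bibitem{Ar} M.~Artin, \emph{Supersingular K3 surfaces},
Ann. Sci. \'Ec. Norm. Sup\'er. 7 (1974).

\bibitem{ArMa} M.~Artin, B.~Mazur,
\emph{Formal groups arising from algebraic varieties},
Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977).

\bibitem{CoWo} P.~Beazley Cohen, J.~Wolfart,
\emph{Algebraic Appell--Lauricella functions}, Analysis 12 (1992).

\bibitem{BeOg} P.~Berthelot, A.~Ogus,
\emph{Notes on crystalline cohomology}, Princeton Univ. Press, 1978.

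\bibitem{Bo} E.~Bod,
\emph{Algebraicity of the Appell--Lauricella and Horn hypergeometric
functions}, J. Differential Equations 252 (2012).

\bibitem{CeSc} K.~\v Cesnavi\v cius, P.~Scholze,
\emph{Purity for flat cohomology}, Ann. of Math. 199 (2024).

\bibitem{Ch} M.~Chitayat,
\emph{A survey on Pham--Brieskorn varieties}, arXiv:2609.20149.

\bibitem{De1} P.~Deligne, \emph{Th\'eorie de Hodge II},
Publ. Math. IH\'ES 40 (1971).

\bibitem{De2} P.~Deligne, \emph{La conjecture de Weil II},
Publ. Math. IH\'ES 52 (1980).

\bibitem{SGA7} P.~Deligne, N.~Katz,
\emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA~7~II)},
Lecture Notes in Math. 340, Springer, 1973.

\bibitem{Fo} R.~Fossum,
\emph{The divisor class group of a Krull domain}, Springer, 1973.

\bibitem{GKZ} I.~Gelfand, M.~Kapranov, A.~Zelevinsky,
\emph{Generalized Euler integrals and $A$-hypergeometric functions},
Adv. Math. 84 (1990).

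\bibitem{GrHa} P.~Griffiths, J.~Harris,
\emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{HaHe} J.~Hausen, E.~Herppich,
\emph{Factorially graded rings of complexity one},
in: London Math. Soc. Lecture Note Ser. 405, 2013.

\bibitem{HaHiWr} J.~Hausen, C.~Hische, M.~Wrobel,
\emph{On torus actions of higher complexity},
Forum Math. Sigma 7 (2019).

\bibitem{Il} L.~Illusie,
\emph{Complexe de de Rham--Witt et cohomologie cristalline},
Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979).

\bibitem{Ka1} N.~Katz,
\emph{Exponential sums and differential equations},
Ann. of Math. Stud. 124, 1990.

\bibitem{Ka2} N.~Katz, \emph{Rigid local systems},
Ann. of Math. Stud. 139, 1996.

\bibitem{KaMe} N.~Katz, W.~Messing,
\emph{Some consequences of the Riemann hypothesis for varieties over
finite fields}, Invent. Math. 23 (1974).

\bibitem{NeRa} W.~Neumann, F.~Raymond,
\emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation
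reversing maps}, in: Lecture Notes in Math. 664, Springer, 1978.

\bibitem{Ra} R.~Randell,
\emph{The homology of generalized Brieskorn manifolds},
Topology 14 (1975).

\bibitem{SchSt} G.~Scheja, U.~Storch,
\emph{Zur Konstruktion faktorieller graduierter
Integrit\"atsbereiche}, Arch. Math. 42 (1984).

\bibitem{Sh} T.~Shioda,
\emph{On the Picard number of a Fermat surface},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1982).

\bibitem{ShKa} T.~Shioda, T.~Katsura, \emph{On Fermat varieties},
T\^ohoku Math. J. 31 (1979).

\bibitem{SiSp} A.~Singh, S.~Spiroff,
\emph{Divisor class groups of graded hypersurfaces},
Contemp. Math. 448 (2007).

\bibitem{St} U.~Storch,
\emph{Die Picard-Zahlen der Singularit\"aten
$t_1^{r_1}+t_2^{r_2}+t_3^{r_3}+t_4^{r_4}=0$},
J. Reine Angew. Math. 350 (1984).

\bibitem{Ta} J.~Tate,
\emph{Endomorphisms of abelian varieties over finite fields},
Invent. Math. 2 (1966).

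\bibitem{Te} T.~Terasoma,
\emph{Complete intersections of hypersurfaces: the Fermat case and the
quadric case}, Japan. J. Math. 14 (1988).

\bibitem{Vo} C.~Voisin,
\emph{Hodge theory and complex algebraic geometry II},
Cambridge Univ. Press, 2003.

\bibitem{Wa} K.-i.~Watanabe,
\emph{Some remarks concerning Demazure's construction of normal graded
rings}, Nagoya Math. J. 83 (1981).

\bibitem{Wr} M.~Wrobel,
\emph{Divisor class groups of rational trinomial varieties},
J. Algebra 542 (2020), arXiv:1806.08410.

\bibitem{XiXu} X.~Xia, J.~Xu,
\emph{Geometric monodromy of double covers of $\PP^n$ branched along
hyperplane arrangements}, arXiv:2512.07488.

\bibitem{Xu} J.~Xu,
\emph{Zariski density of monodromy groups via Picard--Lefschetz type
formula}, arXiv:1609.04165.

\end{thebibliography}

\end{document}
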